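\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}

\newcommand{\alg}[1]{\ensuremath{\mathtt{#1}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Arr}{\mathit{Arr}}
\newcommand{\cell}{\operatorname{cell}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\pk}{\widehat{D}}
\newcommand{\up}{^{\uparrow}}
\newcommand{\head}[1]{\smallskip\noindent\emph{\textbf{#1}}}

\title{Almost-Linear Time-Dependent Oracles\\ with Optimal Query Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic travel-time oracle for the \emph{time-dependent}
networks on which Kontogiannis, Wagner and Zaroliagis obtained subquadratic
preprocessing and sublinear query time. For any $2\le k\le\log n$ it has:
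(i)~stretch $1+\eps$;
(ii)~preprocessing time and space \emph{linear} in the size of the instance, up
to a factor $n^{1/k+o(1)}$;
(iii)~worst-case query time $O(\log k)$.
A matching lower bound shows that this trade-off is optimal.
\end{abstract}

\section{Introduction}

The time needed to drive along a road segment depends on when one enters it. A
route planner must therefore answer queries $(o,d,t)$ that ask for the minimum
travel-time $D[o,d](t)$ from an origin $o$ to a destination $d$, when leaving at
time $t$. A \emph{time-dependent oracle} (TD-oracle) is a precomputed data
structure that answers each query with an upper bound on $D[o,d](t)$. Its
\emph{stretch} is the largest ratio between the answer and the true value. For
static metrics of low dimension, almost-linear preprocessing suffices for stretch
$1+\eps$ and constant query time~\cite{HM06,BGKLR11}. The guarantees known for
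time-dependent networks of low dimension are polynomially worse, both in
preprocessing and in query time. This paper removes both polynomial gaps.

\head{Problem Setting and Related Work.}
Each arc of a sparse $n$-vertex digraph carries a continuous, piecewise linear
(pwl) travel-time function of period $T$. Entering an arc later never lets one
leave it earlier (the FIFO property). The functions have $K$ legs in total, and
$K^*$ \emph{concavity-spoiling} breakpoints, at which the slope increases. A
single query can be solved by a variant of Dijkstra's
algorithm~\cite{Dreyfus69,OR90}, but a single function $D[o,d]$ may have
$n^{\Omega(\log n)}$ breakpoints~\cite{FHS14}.

The first TD-oracles with provable guarantees are due to Kontogiannis and
Zaroliagis~\cite{KZ16}. Assuming bounded slopes and bounded asymmetry of the
travel-times, they achieve preprocessing $(K^*+1)n^{2-\beta+o(1)}$ and query time
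$n^{\delta+o(1)}$, for constants $\beta,\delta\in(0,1)$. Kontogiannis, Wagner and
Zaroliagis~\cite{KWZ16} removed the factor $K^*+1$ for instances with
$T=n^\alpha$, $\alpha\in(0,1)$, under two further assumptions on the growth of
Dijkstra balls, one of which involves a dimension $\lambda$. Their main theorem
concerns the randomized \alg{HORN} oracle and requires
$\lambda\in o(\sqrt{\log n/\log\log n})$. The preprocessing time and space of
\alg{HORN} are $n^{2-\beta+o(1)}$. Its expected query time is $N^{\delta+o(1)}$,
where $N$ is the Dijkstra-Rank of the query, rounded up to the next level of a
hierarchy of landmarks. All these oracles have stretch
\[
 \sigma_r=1+\eps\cdot\frac{(1+\eps/\psi)^{r+1}}{(1+\eps/\psi)^{r+1}-1},
\]
where $\psi>1$ depends on the metric and the recursion budget $r$ is limited by
the exponents above. To our knowledge, \alg{HORN} has remained the best proven
trade-off for these instances. Other work, such as~\cite{BGSV13,KPPWZ17,SWZ19},
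concentrates on performance in practice.

\head{Our Contributions.}
Our bounds use a size parameter $J$, defined in Section~\ref{sec:prelim}. On the
instances of~\cite{KWZ16} it satisfies $J\le K$ and
$J\in O(\min\{n+K^*,\,n^{1+\alpha}\})$. We provide:

\emph{(i)} The \alg{DBL} approximation method (Section~\ref{sec:dbl}), which
derives the summaries for trips of duration $2\rho$ from those for trips of
duration $\rho$, without growing time-dependent Dijkstra balls. Its relative
error grows only additively with the number of doublings.

\emph{(ii)} A succinct representation of these summaries, and an algorithm that
builds it directly (Section~\ref{sec:succinct}). The point is that a summary can
change only close to a change of a rounded arc cost, in both space and time.

\emph{(iii)} The \alg{CHORD} oracle (Section~\ref{sec:chord},
Theorem~\ref{thm:main}). For $2\le k\le\log n$ it has stretch $1+\eps$,
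worst-case query time $O(\log k)$ and space $Jn^{1/k+o(1)}$. It is built
deterministically within the same time bound, plus $O(K)$ for reading the input.
It covers all $\lambda\in o(\log n/\log\log n)$. For constant $\lambda$, the
factor $n^{o(1)}$ is polylogarithmic.

\emph{(iv)} Lower bounds (Theorem~\ref{thm:lower}). Even for large constant
stretch, $\Omega(J)$ bits are necessary, and space $Jn^{1/k}\polylog(n)$ forces
query time $\Omega(\log k)$.

\begin{table}[t]
\centering
\begin{tabular}{|r||c|c|c|}
\hline
 & preprocessing space/time & query time & stretch\\ \hline\hline
\cite{KZ16} & $(K^*+1)\,n^{2-\beta+o(1)}$ & $n^{\delta+o(1)}$, expected
 & $\sigma_r$\\ \hline
\alg{FLAT} \cite{KWZ16} & $n^{2-\beta+o(1)}$ & $n^{\delta+o(1)}$, expected
 & $\sigma_r$\\ \hline
\alg{HORN} \cite{KWZ16} & $n^{2-\beta+o(1)}$ & $N^{\delta+o(1)}$, expected
 & $\sigma_r$\\ \hline\hline
\alg{CHORD} & $J\,n^{1/k+o(1)}$ & $O(\log k)$ & $1+\eps$\\ \hline
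\alg{CHORD}, $k=\lfloor\log n\rfloor$ & $J\,n^{o(1)}$ & $O(\log\log n)$
 & $1+\eps$\\ \hline
\end{tabular}
\caption{\label{tab}TD-oracles for $T=n^\alpha$ and constant $\eps$, where
$J\in O(\min\{n+K^*,n^{1+\alpha}\})$. The cost $O(K)$ of the input is omitted in
every row.}
\end{table}

Table~\ref{tab} compares the oracles. In the case $K^*\in\Theta(n)$, which
motivated~\cite{KWZ16}, the preprocessing drops from $n^{2-\beta+o(1)}$ to
$n^{1+o(1)}$ and the query time from polynomial to $O(\log\log n)$. For arbitrary
$K^*$ the space is at most $n^{1+\alpha+o(1)}$, so it remains subquadratic
independently of $K^*$. The quantity $n^{1+\alpha}$ may exceed $n^{2-\beta}$.
However, \alg{HORN} must also keep the instance, of size $K\ge J$, for its
queries, whereas \alg{CHORD} can discard it. Our oracle reports travel-times
rather than paths. We have not optimized its overhead, and make no claim about
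its performance in practice.

Several ingredients are borrowed. Hierarchies of nets, and binary search over
their levels, are standard for static doubling
metrics~\cite{KL04,HM06,BGKLR11}. Sampling departure-times at a resolution
proportional to the travel-time is the idea of the \alg{TRAP}
method~\cite{KWZ16}. Repeated squaring with rounding is a classical tool for
approximate shortest paths (see, e.g., \cite{Zwick02}). Jumping to the next time
at which a computation may change is the principle of kinetic data
structures~\cite{BGH99}. Our bounds on query time rest on known results for
predecessor search~\cite{Willard83,PT06}.

\section{Preliminaries}\label{sec:prelim}

\head{Notation and Terminology.}
Logarithms are binary. A \emph{TD-instance} is a strongly connected simple
digraph $G=(V,A)$ with $n\ge4$ vertices and $m$ arcs, together with continuous,
pwl, $T$-periodic functions $D[a]:\mathbb{R}\to[1,\infty)$, $a\in A$, such that
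$\Arr[a](t)=t+D[a](t)$ is nondecreasing.\footnote{The lower bound $1$ only fixes
the unit of time. Under Assumption~\ref{as:rank} every arc cost is at least
$1/f$. Rescaling thus increases $T$ and $g$ by at most a polylogarithmic factor,
which the bounds of Theorem~\ref{thm:main} absorb.}
For a path $p$, $\Arr[p]$ is the composition of these functions along $p$; it is
the identity if $p$ is empty. Let $\Arr[o,d](t)$ be the minimum of $\Arr[p](t)$
over all $od$-paths, and let $D[o,d](t)=\Arr[o,d](t)-t$. By the FIFO property,
$\Arr[o,d]$ is nondecreasing and
\begin{equation}\label{eq:tri}
 \Arr[o,d](t)\le \Arr[v,d]\bigl(\Arr[o,v](t)\bigr)\qquad\text{for all }v\in V .
\end{equation}
Let $B[v;R](t)=\{u: D[v,u](t)\le R\}$. The \emph{Dijkstra-Rank} $\Gamma[o,d](t)$
is the position of $d$ in the order in which Dijkstra's algorithm settles the
vertices, starting from $(o,t)$. Replacing each $D[a]$ by its minimum gives the
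static \emph{free-flow} distances $\underline D$ and ranks $\underline\Gamma$.
Replacing it by its maximum gives the \emph{full-congestion} distances
$\overline D$ and ranks $\overline\Gamma$. We fix a number $\Delta\ge2$ between
the full-congestion diameter and twice that diameter. Two static Dijkstra runs,
to and from one vertex, provide it.

Let $K_a$ be the number of legs of $D[a]$ in $[0,T]$, so that $K=\sum_aK_a$. Let
$J_a$ be the least number of closed intervals that cover $[0,T]$ and on each of
which $D[a]$ is monotone. Define
$J=\sum_{a\in A}\min\{J_a,\lceil T\rceil\}$. A concave function has at most two
monotone pieces, so
\[
 n\le m\le J\le\min\bigl\{K,\ 2(m+K^*),\ m\lceil T\rceil\bigr\}.
\]

Arithmetic, comparisons and floors of time values have unit cost. All other
computation takes place on a word RAM. Words of $O(\log n)$ bits suffice when
$T$, $\Delta$ and the inverse of the precision are polynomial in $n$.

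\head{Assumptions on the arc-cost metric.}
The following are the assumptions of~\cite{KWZ16}. The first is weakened here:
we do not need the slopes to be bounded away from $-1$.

\begin{assumption}[Slopes]\label{as:slope}
For a given constant $\Lambda\ge0$, we have
$D[o,d](t')-D[o,d](t)\le\Lambda(t'-t)$ for all $o,d$ and $t\le t'$.
\end{assumption}

\begin{assumption}[Opposite trips]\label{as:opp}
For a given constant $\zeta\ge1$, we have $D[o,d](t)\le\zeta D[d,o](t)$ for all
$o,d,t$.
\end{assumption}

\begin{assumption}[Free-flow balls]\label{as:ball}
For a given $\varphi\in\polylog(n)$, the following holds for all $o$ and $F$. If
$R$ is the maximum of $\overline D[o,v]$ over the vertices with
$\underline\Gamma[o,v]\le F$, then at most $\varphi F$ vertices $v$ have
$\underline D[o,v]\le R$.
\end{assumption}

\begin{assumption}[Ranks and travel-times]\label{as:rank}
For given $\lambda\ge1$ and $f,g\ge1$, with $\lambda\in o(\log n/\log\log n)$ and
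$f,g\in\polylog(n)$, and for all $o\ne d$ and $t$:
(i)~$\Gamma[o,d](t)\le f\cdot D[o,d](t)^\lambda$, and
(ii)~$D[o,d](t)\le g\cdot\Gamma[o,d](t)^{1/\lambda}$.
The same holds for $(\underline D,\underline\Gamma)$ and for
$(\overline D,\overline\Gamma)$.
\end{assumption}

We use the last two assumptions only through two of their consequences. Define
the \emph{peak distance}
\[
 \pk(u,v)=\max_t\,\max\{D[u,v](t),\,D[v,u](t)\}.
\]
By~\eqref{eq:tri}, it is a metric on $V$. For $\kappa,\lambda\ge1$, an instance is
\emph{$(\kappa,\lambda)$-packing} if, for all $v$, $t$ and $0<r\le R$, every
subset of $B[v;R](t)$ whose pairwise peak distances exceed $r$ has at most
$\kappa(R/r)^\lambda$ elements. For example, this holds with constant $\kappa$ and
$\lambda$ if the arc costs stay within a constant factor of the weights of an
undirected graph of constant doubling dimension. An instance has
\emph{congestion ratio} at most $\chi$ if $D[o,d](t)\le\chi D[o,d](t')$ for all
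$o,d,t,t'$. The next lemma is proved in Appendix~\ref{app:assumptions}.

\begin{lemma}\label{lem:assumptions}
Assumptions~\ref{as:opp} and~\ref{as:rank} imply $(\kappa,\lambda)$-packing with
$\kappa=2f(4\zeta g)^\lambda$. Assumptions~\ref{as:ball} and~\ref{as:rank} imply
that the congestion ratio is at most $g(\varphi f)^{1/\lambda}\in\polylog(n)$.
\end{lemma}

From now on, unless stated otherwise, we assume only
Assumptions~\ref{as:slope} and~\ref{as:opp} and $(\kappa,\lambda)$-packing.
Assumption~\ref{as:slope} enters through the following lemma.

\begin{lemma}\label{lem:lip}
For all $u,v,d\in V$ and all $t,t'$,
\[
 \bigl|\Arr[u,d](t)-\Arr[v,d](t')\bigr|
 \le(1+\Lambda)\bigl(\pk(u,v)+|t-t'|\bigr).
\]
\end{lemma}
\begin{proof}
Let $e=\pk(u,v)+|t-t'|$. Then $\Arr[u,v](t)\le t'+e$. By~\eqref{eq:tri},
monotonicity and Assumption~\ref{as:slope},
$\Arr[u,d](t)\le\Arr[v,d](t'+e)\le\Arr[v,d](t')+(1+\Lambda)e$. The other
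direction is symmetric.
\end{proof}

\section{The \alg{DBL} approximation method}\label{sec:dbl}

The \emph{doubling} method (\alg{DBL}) cuts $V\times\mathbb{R}$ into cells, at
geometrically growing scales, and records which cells lead to which. The main
obstacle is error propagation. An error in the first half of a trip shifts the
departure-time of the second half, so a direct induction on travel-times loses a
constant factor at every scale. We avoid this by measuring each error through its
effect on the arrival-time at an arbitrary \emph{final} destination. Errors
measured in this way simply add up.

\head{Scales.}
Fix a precision $\eta\in(0,1]$. Let $h=\lceil\log\Delta\rceil+1$ and
$c=5\zeta(1+\Lambda)$. Let $W=2^q$ be the least power of two with
$W\ge(3h+2)c/\eta$. Choose $\tau_0\in[\frac1{2W},\frac1W)$ so that $T/\tau_0$ is
an integer power of two, possibly with a negative exponent. Level
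$i\in\{0,\dots,h\}$ has \emph{resolution} $\tau_i=2^i\tau_0$ and \emph{range}
$\rho_i=W\tau_i$. Then
\begin{equation}\label{eq:scales}
 \rho_0<1,\qquad \rho_h\ge\Delta,\qquad (3h+2)c\tau_i\le\eta\rho_i\le\rho_i .
\end{equation}

\head{Landmarks and cells.}
We use landmark sets $V=L_0\supseteq L_1\supseteq\dots\supseteq L_h$ and maps
$\pi_i:L_{i-1}\to L_i$ that fix $L_i$ pointwise, with the following properties:
\begin{itemize}
\item[(L1)] $\pk(u,v)>\tau_i$ for all distinct $u,v\in L_i$;
\item[(L2)] $\pk(u,\pi_i(u))\le2\zeta\tau_i$ for all $u\in L_{i-1}$.
\end{itemize}
They are selected level by level, as explained at the end of this section. Until
then, a statement about level $i$ uses only the landmarks of levels up to $i$.
Let $\ell_i=\pi_i\circ\dots\circ\pi_1$, with $\ell_0$ the identity. Summing (L2)
gives $\pk(v,\ell_i(v))\le4\zeta\tau_i$.

A level-$i$ \emph{cell} is a pair $x=(u,s)\in L_i\times\mathbb{Z}$. It has
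\emph{slot} $s$, \emph{time} $t(x)=s\tau_i$, and \emph{potentials}
$\Phi_d(x)=\Arr[u,d](s\tau_i)$ for $d\in V$. Let
$\cell_i(v,t)=(\ell_i(v),\lfloor t/\tau_i\rfloor)$. By Lemma~\ref{lem:lip},
\begin{equation}\label{eq:cell}
 \bigl|\Arr[v,d](t)-\Phi_d(\ell_i(v),s)\bigr|\le c\tau_i
 \qquad\text{whenever } s\tau_i\le t\le(s+1)\tau_i .
\end{equation}
The \emph{parent} of $x=(u,s)$ is
$x\up=(\pi_{i+1}(u),\lfloor s/2\rfloor)=\cell_{i+1}(u,s\tau_i)$, and $x$ is a
\emph{child} of $x\up$. We have $\cell_i(v,t)\up=\cell_{i+1}(v,t)$. Moreover,
\eqref{eq:cell} at level $i+1$ gives
\begin{equation}\label{eq:parent}
 |\Phi_d(x)-\Phi_d(x\up)|\le c\tau_{i+1}.
\end{equation}

A pair of cells $(x,y)$, of any levels, has \emph{defect} at most $e$ if
\[
 \Phi_d(x)\le\Phi_d(y)+e\qquad\text{for every }d\in V.
\]
Defects add up along a sequence of cells. Suppose that $(x,y)$ has defect at most
$e$, and let $u$ and $v$ be the landmarks of $x$ and $y$. Choosing $d=v$ gives
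\begin{equation}\label{eq:near}
 D[u,v](t(x))\le t(y)-t(x)+e .
\end{equation}
For cells of the same level, the \emph{lag} of $(x,y)$ is the slot of $y$ minus
the slot of $x$.

\head{Summaries.}
We define two relations on the level-$i$ cells. The relation $E_i$ describes
single arcs. It contains all pairs $(x,x)$. For each arc $a=vw$, slot $s$ and lag
$j\in\{0,\dots,2W\}$, it also contains
$\bigl((\ell_i(v),s),(\ell_i(w),s+j)\bigr)$ provided that
\begin{equation}\label{eq:arc}
 D[a](s\tau_i)<(j+1)\tau_i\qquad\text{and}\qquad
 D[a]((s+1)\tau_i)\ge(j-1)\tau_i .
\end{equation}
Condition~\eqref{eq:arc} says that $\Arr[a](s\tau_i)<(s+j+1)\tau_i$ and
$\Arr[a]((s+1)\tau_i)\ge(s+j)\tau_i$. Since $\Arr[a]$ is continuous and
nondecreasing, it is equivalent to
\begin{equation}\label{eq:arc2}
 \lfloor\Arr[a](t)/\tau_i\rfloor=s+j
 \qquad\text{for some }t\in[s\tau_i,(s+1)\tau_i].
\end{equation}

The \emph{summary} $R_i$ describes trips of duration at most $\rho_i$. The
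relation $R_0$ is the identity. A level-$i$ \emph{chain} is a sequence of cells
$(x_0,x_1,x_2,x_3)$ with $(x_0,x_1)\in R_i$, $(x_1,x_2)\in E_i$ and
$(x_2,x_3)\in R_i$. We set
\[
 R_{i+1}=\bigl\{(x_0\up,x_3\up)\text{ of lag at most }W:\
 (x_0,x_1,x_2,x_3)\text{ is a level-$i$ chain}\bigr\}.
\]
By induction, all lags in $R_i$ lie in $\{0,\dots,W\}$. The next two lemmas show
that $R_i$ contains every short trip, and that each of its pairs has small
defect.

\begin{lemma}\label{lem:complete}
If $p$ is an $od$-path and $\Arr[p](t)\le t+\rho_i$, then
$\bigl(\cell_i(o,t),\cell_i(d,\Arr[p](t))\bigr)\in R_i$.
\end{lemma}
\begin{proof}
For $i=0$ the path is empty, because $\rho_0<1$. Assume the claim for $i$, and
let $t'=\Arr[p](t)\le t+2\rho_i$. We find a level-$i$ chain from
$x_0=\cell_i(o,t)$ to $x_3=\cell_i(d,t')$.

If $t'\le t+\rho_i$, then $(x_0,x_3,x_3,x_3)$ is a chain, by the hypothesis
applied to $p$ and to the empty path. Otherwise, let $vw$ be the first arc of $p$
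that is left after time $t+\rho_i$. Say it is entered at time $t_v$ and left at
time $t_w$, and put $x_1=\cell_i(v,t_v)$ and $x_2=\cell_i(w,t_w)$. The parts of
$p$ before and after this arc each last at most $\rho_i$, so $(x_0,x_1)$ and
$(x_2,x_3)$ are in $R_i$. Since $t_w-t_v\le2W\tau_i$, the lag of $(x_1,x_2)$ is at
most $2W$. Hence $(x_1,x_2)\in E_i$ by~\eqref{eq:arc2}.

Finally, $t'-t\le W\tau_{i+1}$ implies that $(x_0\up,x_3\up)$ has lag at most $W$.
\end{proof}

\begin{lemma}\label{lem:sound}
Every pair in $E_i$ has defect at most $2c\tau_i$. Every pair in $R_i$ has defect
at most $3ic\tau_i$.
\end{lemma}
\begin{proof}
Pairs $(x,x)$ have defect at most $0$, which also settles $R_0$. Let
$(x,y)\in E_i$ come from the arc $a=vw$, and let $t$ be as in~\eqref{eq:arc2}. For
every $d$, \eqref{eq:cell} and~\eqref{eq:tri} give
\[
 \Phi_d(x)\le\Arr[v,d](t)+c\tau_i
 \le\Arr[w,d](\Arr[a](t))+c\tau_i\le\Phi_d(y)+2c\tau_i .
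\]
Assume the claim for $R_i$. The endpoints of a level-$i$ chain then have defect at
most $(6i+2)c\tau_i=(3i+1)c\tau_{i+1}$. By~\eqref{eq:parent}, passing to their two
parents adds at most $2c\tau_{i+1}$. The total is $3(i+1)c\tau_{i+1}$.
\end{proof}

\head{Probes.}
Let $\cell_i(o,t)=(u,s)$. The \emph{level-$i$ probe} for $(o,d,t)$ looks for the
least $j$ with $\bigl((u,s),(\ell_i(d),s+j)\bigr)\in R_i$. If there is none, the
probe \emph{misses}. Otherwise it \emph{hits}, and returns
\[
 X=(s+j)\tau_i-t+(3i+2)c\tau_i .
\]

\begin{theorem}\label{thm:probe}
If the level-$i$ probe for $(o,d,t)$ misses, then $D[o,d](t)>\rho_i$. If it hits,
then
\[
 D[o,d](t)\le X\le\min\{D[o,d](t),\rho_i\}+\eta\rho_i ,
\]
and in particular $D[o,d](t)\le2\rho_i$.
\end{theorem}
\begin{proof}
The first claim follows from Lemma~\ref{lem:complete}, applied to a
minimum-travel-time path. Suppose that the probe hits, and let $x=(u,s)$ and
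$y=(\ell_i(d),s+j)$. Apply~\eqref{eq:cell} to $(o,t)$, then
Lemma~\ref{lem:sound}, and then~\eqref{eq:cell} to $(d,t(y))$. This gives
\[
 \Arr[o,d](t)\le\Phi_d(x)+c\tau_i\le\Phi_d(y)+(3i+1)c\tau_i
 \le t(y)+(3i+2)c\tau_i=t+X .
\]
For the upper bound, $j\le W$ implies $t(y)-t\le\rho_i$. If moreover
$D[o,d](t)\le\rho_i$, then Lemma~\ref{lem:complete} and the minimality of $j$ give
$t(y)\le\Arr[o,d](t)$. Thus $t(y)-t\le\min\{D[o,d](t),\rho_i\}$ in all cases, and
\eqref{eq:scales} completes the proof.
\end{proof}

\head{Selection of landmarks.}
Peak distances are not known in advance, but the lower levels estimate them well
enough. For $i\le q$, let $L_i=V$ and let $\pi_i$ be the identity. For $i>q$, note
that $\rho_{i-q}=\tau_i$, and that $R_{i-q}$ is already defined because $q\ge1$.
For $u,v\in L_{i-1}$, say that $u$ \emph{captures} $v$ if the level-$(i-q)$ probe
for $(u,v,t)$ hits for every $t$. By Theorem~\ref{thm:probe}, each vertex captures
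itself. Scan $L_{i-1}$ in any order. Whenever the current vertex $u$ is still
unassigned, put it in $L_i$, and set $\pi_i(v)=u$ for all unassigned $v$ that $u$
captures.

\begin{lemma}\label{lem:nets}
These landmarks satisfy (L1) and (L2).
\end{lemma}
\begin{proof}
For $i\le q$, (L2) is trivial and (L1) follows from $\tau_i\le\rho_0<1$. Let
$i>q$. By induction, Theorem~\ref{thm:probe} holds at level $i-q$. If $u$ captures
$v$, then $D[u,v](t)\le2\tau_i$ for all $t$, so Assumption~\ref{as:opp} gives
(L2). If $u$ enters $L_i$ before $v$ does, then $u$ does not capture $v$. Hence
$D[u,v](t)>\tau_i$ for some $t$, which gives (L1).
\end{proof}

\section{Succinct summaries}\label{sec:succinct}

We now show how to store and compute the summaries without enumerating all the
cells. Let
\[
 \mu=\kappa(5\zeta W)^\lambda\qquad\text{and}\qquad
 \Xi=\mu\log(m\lceil T\rceil),
\]
so that $h\le W\le\mu\le\Xi$. Exponents of $\Xi$ written as $O(1)$ are absolute
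constants. By (L1) and the packing property,
\begin{equation}\label{eq:pack}
 \bigl|L_i\cap B[v;5\zeta\rho_i](t)\bigr|\le\mu\qquad\text{for all }v,t,i .
\end{equation}

For $Q\in\{E_i,R_i\}$, the \emph{row} of the cell $(u,s)$ is
$Q(u,s)=\{(v,j):((u,s),(v,s+j))\in Q\}$. Every pair in $Q$ has lag at most $2W$
and defect at most $\rho_i$. By~\eqref{eq:near}, the landmarks in $Q(u,s)$ lie in
$B[u;3\rho_i](s\tau_i)$. Hence a row has at most $3W\mu$ entries. Similarly, by
(L2) and~\eqref{eq:pack}, a cell has at most $2\mu$ children.

Let $P_i=\max\{1,T/\tau_i\}$. This is an integer, and
$P_i\le2W\lceil T\rceil$. The rows of $E_i$ have period $P_i$ in the slot, since
$P_i\tau_i$ is a multiple of $T$. By induction so do the rows of $R_i$, since
$P_i$ divides $2P_{i+1}$. Counts \emph{per period} refer to the slots
$0,\dots,P_i-1$.

A cell $(u,s)$ is a \emph{switch} of $Q$ if $Q(u,s)\ne Q(u,s+1)$. For each
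landmark $u$, the switches cut a period into \emph{runs} of slots with equal rows.
The \emph{table} of $Q$ holds, for each $u$, the sorted list of its switches in
one period and one row per run. We begin with the tables of the arc relations.

\begin{lemma}\label{lem:arcs}
The relation $E_i$ has $O(W^2J)$ switches per period. After a preparation of total
cost $O(K)+J\,\Xi^{O(1)}$ for all levels, the table of $E_i$ can be built from
$\ell_i$ in time $J\,\Xi^{O(1)}$.
\end{lemma}
\begin{proof}
A \emph{flip} is a triple $(a,j,s)$ such that~\eqref{eq:arc} has different truth
values at $s$ and at $s+1$. Every switch is due to a flip, and a flip affects only
one cell. Fix $a$ and $j$. The outcome of comparing $D[a]$ with a fixed threshold
changes at most once on each monotone piece. So there are at most
$\min\{2J_a,P_i\}\le2W\min\{J_a,\lceil T\rceil\}$ flips per period. Summing over
$a$ and $j$ proves the first claim.

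The preparation lists the flips of all levels; they do not depend on the
landmarks. Sort the $O(hW)$ thresholds that occur in~\eqref{eq:arc}. For each arc
$a$, compute $J_a$ by scanning its legs, and distinguish two cases.
\begin{itemize}
\item If $J_a\le\lceil T\rceil$, scan the legs again, keeping a pointer to the
position of the current value among the thresholds. The pointer moves $O(hW)$
times per monotone piece. In time $O(K_a+hWJ_a)$ this yields, for every threshold,
the $O(J_a)$ intervals on which $D[a]$ is below it. Rounding their endpoints to
slots gives the flips.
\item Otherwise, evaluate $D[a]$ at the times $s\tau_0$, $0\le s<P_0$, in one
scan, and test~\eqref{eq:arc} directly for all $i,j,s$. This takes time
$O(K_a+hW^2\lceil T\rceil)$.
\end{itemize}
To build the table, group the arcs $vw$ by $\ell_i(v)$ and sort the flips of each
group by slot. Sweep through them from slot $0$, maintaining in a search tree the
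number of arcs that generate each entry $(\ell_i(w),j)$. After processing all the
flips of a slot, write out the row if it has changed. This costs $\Xi^{O(1)}$ per
arc and per flip.
\end{proof}

Charging the switches of $R_{i+1}$ to those of $R_i$ would lose a factor
$\mu^{O(1)}$ at every level. Instead, we trace each switch all the way back to an
arc relation, and apply the packing bound only once.

The row of a level-$(i+1)$ cell $x$ is determined by the following rows, which we
say that $x$ \emph{consults}:
\begin{itemize}
\item $R_i(x_0)$, for all children $x_0$ of $x$;
\item $E_i(x_1)$, for all $x_1$ with $(x_0,x_1)\in R_i$ for some such $x_0$;
\item $R_i(x_2)$, for all $x_2$ with $(x_1,x_2)\in E_i$ for some such $x_1$.
\end{itemize}
Call $x$ \emph{critical} if it consults a row $Q(v,s')$ such that $(v,s')$ or
$(v,s'+1)$ is a switch of $Q$.

\begin{lemma}\label{lem:shift}
If the level-$(i+1)$ cell $(u,s)$ is not critical, then $(u,s+1)$ consults exactly
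the rows $Q(v,s'+2)$ for which $(u,s)$ consults $Q(v,s')$, and
$R_{i+1}(u,s+1)=R_{i+1}(u,s)$. In particular, every switch of $R_{i+1}$ is
critical.
\end{lemma}
\begin{proof}
The children of $(u,s+1)$ are those of $(u,s)$, shifted by two slots. Each row
$Q(v,s')$ consulted by $(u,s)$ equals $Q(v,s'+2)$. Going through the three steps
above in order, we see that the consulted rows and the chains for $(u,s+1)$ are
exactly those for $(u,s)$, shifted by two slots. This shift moves the parents of
both endpoints of a chain by one slot, and so preserves their lag.
\end{proof}

\begin{lemma}\label{lem:cause}
Every critical level-$i$ cell $x$ has a \emph{cause}: a switch $z$ of some
$E_{i'}$, $i'<i$, such that $0\le t(z)-t(x)\le4\rho_i$ and $(x,z)$ has defect at
most $\rho_i$.
\end{lemma}
\begin{proof}
We use induction on the level. Let $x$ be critical at level $i+1\le h$, and let
$y$ be a switch of $E_i$ or $R_i$ that witnesses this. We can go from $x$ to $y$
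by moving to a child, following at most one pair of $R_i$ and at most one pair of
$E_i$, and advancing by at most one slot. Therefore
\[
 0\le t(y)-t(x)\le(1+W+2W+1)\tau_i\le4\rho_i .
\]
By~\eqref{eq:parent}, Lemma~\ref{lem:sound} and~\eqref{eq:cell}, the defect of
$(x,y)$ is at most
\[
 2c\tau_i+3ic\tau_i+2c\tau_i+c\tau_i=(3i+5)c\tau_i\le(3h+2)c\tau_i\le\rho_i .
\]
If $y$ is a switch of $E_i$, take $z=y$. Otherwise $y$ is a switch of $R_i$. Since
$R_0$ has no switches, $i\ge1$, and $y$ is critical by Lemma~\ref{lem:shift}. Let
$z$ be a cause of $y$. Adding the bounds for $(x,y)$ and $(y,z)$ gives
$0\le t(z)-t(x)\le8\rho_i=4\rho_{i+1}$ and defect at most $2\rho_i=\rho_{i+1}$.
\end{proof}

\begin{lemma}\label{lem:count}
Each level $i\ge1$ has $O(hW^3\mu J)$ critical cells per period.
\end{lemma}
\begin{proof}
If $P_i=1$, a period has at most $n\le J$ cells. Otherwise $T$ is a multiple of
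$\tau_0,\dots,\tau_i$. Shifting time by $T$ then permutes the cells of these
levels and increases all potentials by $T$. It therefore preserves switches,
criticality and causes, and we may count modulo this shift. By
Lemma~\ref{lem:arcs}, there are $O(hW^2J)$ possible causes.

Fix one of them, say $z$ with landmark $w$, and let $x=(u,s)$ be a level-$i$ cell
with cause $z$. There are at most $4W+1$ choices for $s$. By~\eqref{eq:near},
$D[u,w](s\tau_i)\le5\rho_i$, so Assumption~\ref{as:opp} gives
$u\in B[w;5\zeta\rho_i](s\tau_i)$. By~\eqref{eq:pack}, each $s$ leaves at most
$\mu$ choices for $u$.
\end{proof}

\begin{theorem}\label{thm:build}
The maps $\ell_i$ and the tables of all the summaries $R_i$ occupy
$J\,\Xi^{O(1)}$ words. They can be computed deterministically in time
$O(K)+J\,\Xi^{O(1)}$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:shift} and~\ref{lem:count}, each summary has $O(hW^3\mu J)$
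runs, and each run stores at most $3W\mu$ entries. The maps take $O(hn)$ words.
This proves the space bound.

Level $0$ is trivial. Suppose that the landmarks and summaries of levels up to $i$
are known. Build the table of $E_i$ by Lemma~\ref{lem:arcs}. If $i+1>q$, then $u$
captures exactly those $v\in L_i$ that occur in all its stored rows of
$R_{i+1-q}$. Intersecting these rows gives $L_{i+1}$, $\pi_{i+1}$ and $\ell_{i+1}$
in time $J\,\Xi^{O(1)}$.

It remains to build $R_{i+1}$. For each $u\in L_{i+1}$, start with $s=0$ and repeat
the following steps while $s<P_{i+1}$.
\begin{enumerate}
\item Compute and record $R_{i+1}(u,s)$, by enumerating the at most
$2\mu(3W\mu)^3$ chains that start at children of $(u,s)$. Each consulted row is
located by binary search in its table.
\item For each consulted row $Q(v,s')$, use binary search and periodicity to find
the first switch $(v,s'')$ of $Q$ with $s''\ge s'$. Let $\theta$ be the minimum of
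$\lfloor(s''-s')/2\rfloor$ over these rows, or $\infty$ if there is no such
switch.
\item Replace $s$ by $s+\theta+1$.
\end{enumerate}
Applying Lemma~\ref{lem:shift} repeatedly shows that
$(u,s),\dots,(u,s+\theta-1)$ are not critical, and that $(u,s+\theta)$ is critical
if $\theta$ is finite. Hence the rows at the slots $s,\dots,s+\theta$ are equal, and
no switch is skipped. Comparing consecutive recorded rows, cyclically, yields the
table.

Each iteration for $u$, except the first, comes right after a distinct critical
cell of the period. By Lemma~\ref{lem:count}, there are $O(hW^3\mu J)$ iterations
in total, and each costs $\Xi^{O(1)}$. Summing over the $h\le\Xi$ levels completes
the proof.
\end{proof}

\section{The \alg{CHORD} oracle}\label{sec:chord}

The \emph{Compressed Hierarchical ORacle by Doubling} (\alg{CHORD}) consists of
the summaries and an index for probing them. Its query algorithm searches for a
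level whose range is comparable to the unknown travel-time. There are two integer
parameters: the depth $k$ of the index, with $2\le k\le\log n$, and the
\emph{stride} $b$ of the search, with $1\le b\le h$.

\head{Preprocessing of \alg{CHORD}.}
We use the static dictionaries of Hagerup, Miltersen and Pagh~\cite{HMP01}. For
$M$ one-word keys, they take $O(M)$ words, are built deterministically in time
$O(M\log M)$, and answer lookups in constant worst-case time. We also use the
following known trade-off (cf.~\cite{Willard83,PT06}), whose short proof is
recalled in Appendix~\ref{app:pred}.

\begin{lemma}\label{lem:pred}
A set of $M$ integers from $[0,Z)$ can be stored in $O(kMZ^{1/k})$ words, in
deterministic time $O(kMZ^{1/k}\log(kM))$, so that the largest element not
exceeding a given integer can be found in time $O(\log k)$.
\end{lemma}

First build the tables of Theorem~\ref{thm:build}. For each run of a summary,
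store a dictionary that maps each landmark $v$ in its row to the least $j$ such
that $(v,j)$ is in the row. Identify the run by the triple (level, landmark, first
slot). Encode these triples, in lexicographic order, as integers below
$Z=(h+1)nP_0\in O(W^2n\lceil T\rceil)$, and index them by Lemma~\ref{lem:pred}.
For every level and landmark, also keep a pointer to the run that starts at slot
$0$.

A level-$i$ probe for $(o,d,t)$ finds its run by a predecessor search for
$(i,\ell_i(o),\lfloor t/\tau_i\rfloor\bmod P_i)$, and then looks up $\ell_i(d)$.
This takes time $O(\log k)$. For $t=0$ the pointer replaces the search, and the
time is $O(1)$.

\head{Description of the query algorithm.}
If $o=d$, the answer is $0$. Let $o\ne d$. A level-$0$ probe then misses, since
$R_0$ is the identity. A level-$h$ probe hits, since $\rho_h\ge\Delta$. The
procedure $\alg{SEARCH}(t)$ bisects the list of levels $0,b,2b,\dots,h$. It keeps a
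lower end at which the probe for $(o,d,t)$ misses and an upper end at which it
hits. When the two ends are neighbors in the list, it returns the upper one,
$i^+$. This needs $O(\log(2h/b))$ probes, and does not require the outcomes to be
monotone in the level. By Theorem~\ref{thm:probe},
\begin{equation}\label{eq:search}
 2^{-b}\rho_{i^+}<D[o,d](t)\le2\rho_{i^+}.
\end{equation}
For a target stretch $1+\eps$, there are two variants.
\begin{itemize}
\item[(A)] Preprocess with $\eta=\eps/2^b$. At query time, compute
$i^+=\alg{SEARCH}(t)$ and return the value of the level-$i^+$ probe for $(o,d,t)$.
\item[(B)] Given a bound $\chi$ on the congestion ratio, preprocess with
$\eta=\eps/(2^{b+2}\chi^2)$. At query time, compute $i^+=\alg{SEARCH}(0)$ and
return the value of the level-$i$ probe for $(o,d,t)$, where
$i=\min\{h,\ i^++1+\lceil\log\chi\rceil\}$.
\end{itemize}

\begin{theorem}\label{thm:general}
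Consider a $(\kappa,\lambda)$-packing TD-instance that satisfies
Assumptions~\ref{as:slope} and~\ref{as:opp}, and let $\eps\in(0,1]$. Both variants
of \alg{CHORD} have stretch $1+\eps$, space
$S=J(n\lceil T\rceil)^{1/k}\,\Xi^{O(1)}$ and preprocessing time $O(K+S)$, where
$\Xi=\kappa\cdot O(\log\Delta/\eta)^\lambda\cdot\log(m\lceil T\rceil)$. The
worst-case query time is $O(\log(2h/b)\cdot\log k)$ in variant~(A), and
$O(\log(2h/b)+\log k)$ in variant~(B).
\end{theorem}
\begin{proof}
The preprocessing bounds follow from Theorem~\ref{thm:build} and
Lemma~\ref{lem:pred}, since $k\le\log n\le\Xi$. The query times follow from the
cost of a probe.

In variant~(A), Theorem~\ref{thm:probe} and~\eqref{eq:search} show that the answer
is an upper bound with additive error at most $\eta\rho_{i^+}<\eps D[o,d](t)$.

In variant~(B), \eqref{eq:search} holds for departure-time $0$. Hence
$D[o,d](t)\le2\chi\rho_{i^+}$. As also $D[o,d](t)\le\rho_h$, we get
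$D[o,d](t)\le\rho_i$, so the last probe hits. Furthermore,
\[
 \rho_i\le4\chi\rho_{i^+}<2^{b+2}\chi\,D[o,d](0)\le2^{b+2}\chi^2D[o,d](t).
\]
The additive error $\eta\rho_i$ is thus at most $\eps D[o,d](t)$.
\end{proof}

Taking $b=1$ and $k=\lfloor\log n\rfloor$ gives a result that needs neither
Assumption~\ref{as:ball} nor Assumption~\ref{as:rank}, and allows any polynomial
period.

\begin{corollary}
In Theorem~\ref{thm:general}, let $\kappa,\lambda\in O(1)$ and
$T,\Delta\le n^{O(1)}$. Then stretch $1+\eps$ is achieved with space
$S=J(\log n/\eps)^{O(1)}$, preprocessing time $O(K+S)$ and query time
$O((\log\log n)^2)$. Given a polylogarithmic bound on the congestion ratio, the
query time is $O(\log\log n)$.
\end{corollary}

We can now state our main result, for the instances handled by \alg{HORN}.

\begin{theorem}\label{thm:main}
Consider a TD-instance with $m\in O(n)$ and $T=n^\alpha$, for a constant
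$\alpha\in(0,1)$, that satisfies Assumptions~\ref{as:slope}--\ref{as:rank}. For
every $\eps\in(0,1]$ and every integer $2\le k\le\log n$, \alg{CHORD} achieves
stretch $1+\eps$ and worst-case query time $O(\log k)$, with space
\[
 S=J\cdot n^{1/k}\cdot\Bigl(\frac{\log n}{\eps}\Bigr)^{O(\lambda)},
 \qquad\text{where }J\in O\bigl(\min\{n+K^*,\ n^{1+\alpha}\}\bigr),
\]
and deterministic preprocessing time $O(K+S)$. If $1/\eps\in\polylog(n)$, then
$S=Jn^{1/k+o(1)}$. Without Assumption~\ref{as:ball}, the same bounds hold with
query time $O(\log^2k)$.
\end{theorem}
\begin{proof}
Write $\Psi=(\log n/\eps)^\lambda$. By Lemma~\ref{lem:assumptions}, the instance is
$(\kappa,\lambda)$-packing with $\kappa\le\Psi^{O(1)}$. Under
Assumption~\ref{as:ball} we use variant~(B), with $\chi\in\polylog(n)$. Otherwise
we use variant~(A). We choose an index depth $k'$, fixed below, and the stride
$b=\lceil h/k'\rceil$.

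Assumption~\ref{as:rank}(ii) for $\overline D$ gives $\Delta\le2gn^{1/\lambda}$.
Hence $h\in O(\log n)$ and $2^h\le8gn^{1/\lambda}$, so that
\[
 2^{b\lambda}\le2^\lambda\cdot2^{h\lambda/k'}\le(16g)^\lambda n^{1/k'} .
\]
In both variants $W\le2^b\polylog(n)/\eps$, and therefore
$\Xi\le n^{1/k'}\Psi^{O(1)}$. Also $n\lceil T\rceil\le n^2$.
Theorem~\ref{thm:general} thus gives space $Jn^{C/k'}\Psi^{O(1)}$, for an absolute
integer constant $C\ge1$.

Set $k'=\min\{Ck,\lfloor\log n\rfloor\}$. Then $n^{C/k'}\in O(n^{1/k})$, and both
$\log k'$ and $\log(2h/b)\le\log(2k')$ are in $O(\log k)$. This gives the stated
space, preprocessing time and query times. Finally, if $1/\eps\in\polylog(n)$, then
$\Psi=2^{O(\lambda\log\log n)}=n^{o(1)}$.
\end{proof}

\head{Optimality of \alg{CHORD}.}
Unlike in the static case, constant query time and almost-linear space cannot be
had together. In the next theorem, proved in Appendix~\ref{app:lower}, the space of
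an oracle includes any part of the instance that it keeps.

\begin{theorem}\label{thm:lower}
Fix $\alpha\in(0,1)$ and an integer $\sigma\ge2$. For infinitely many $n$ there is
a family of TD-instances with $m\in O(n)$ and $T=n^\alpha\ge\Delta$, which satisfy
Assumptions~\ref{as:slope}--\ref{as:rank} with constant parameters and have all
minimum-travel-time slopes in $[-\frac12,\frac12]$. Every deterministic oracle of
stretch less than $\sigma$ for this family obeys the following bounds.
\begin{itemize}
\item[(i)] For each $Y\in[n,n^{1+\alpha}]$, it uses $\Omega(Y)$ bits on some
instance with $J\le K\in O(Y)$.
\item[(ii)] Let $2\le k\le\log n$. If it uses $n^{1+1/k}\polylog(n)$ words of
$\Theta(\log n)$ bits on all instances with $K\le m+2n$, then some query on such an
instance reads $\Omega(\log k)$ words.
\end{itemize}
\end{theorem}

On the instances of part~(ii), Theorem~\ref{thm:main} with constant $\eps$ gives
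space $n^{1+1/k}\polylog(n)$ and query time $O(\log k)$. The query time of
\alg{CHORD} is therefore optimal, up to a constant factor, for every $k$.

\appendix

\section{Consequences of the assumptions}\label{app:assumptions}

\begin{proof}[Proof of Lemma~\ref{lem:assumptions}]
Let $U\subseteq B[v;R](t)$ have pairwise peak distances greater than $r$, where
$0<r\le R$. We may assume that $|U|\ge2$. For $u\in U$, let
$Y_u=\{w:\overline D[u,w]\le r/(2\zeta)\}$. By Assumption~\ref{as:opp}, every
$w\in Y_u$ has $\pk(u,w)\le r/2$. The sets $Y_u$ are therefore disjoint, and none
of them is $V$. In the full-congestion order from $u$, the first vertex outside
$Y_u$ has rank $|Y_u|+1\le2|Y_u|$. Assumption~\ref{as:rank}(ii) gives
$r/(2\zeta)<g(2|Y_u|)^{1/\lambda}$, that is,
\[
 |Y_u|>\frac12\Bigl(\frac{r}{2\zeta g}\Bigr)^\lambda .
\]
By~\eqref{eq:tri}, all the sets $Y_u$ lie in $B[v;2R](t)$. This ball has at most
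$f(2R)^\lambda$ vertices, by Assumption~\ref{as:rank}(i) applied to its last settled
vertex. Hence $|U|\le2f(4\zeta g)^\lambda(R/r)^\lambda$.

For the second claim, let $o\ne d$ and apply Assumption~\ref{as:ball} with
$F=\underline\Gamma[o,d]$. The radius $R$ defined there is at least
$\overline D[o,d]$. So every $v$ with $\overline D[o,v]\le\overline D[o,d]$ has
$\underline D[o,v]\le R$, and
\[
 \overline\Gamma[o,d]\le\varphi F\le\varphi f\cdot\underline D[o,d]^\lambda .
\]
Assumption~\ref{as:rank}(ii) now yields
$\overline D[o,d]\le g(\varphi f)^{1/\lambda}\underline D[o,d]$. All values of
$D[o,d]$ lie between $\underline D[o,d]$ and $\overline D[o,d]$.
\end{proof}

\section{Predecessor search}\label{app:pred}

\begin{proof}[Proof of Lemma~\ref{lem:pred}]
Write each key with $k$ digits in base $\lceil Z^{1/k}\rceil$. Store all $O(kM)$
prefixes of keys, with their lengths, in a dictionary. Let $p$ be a stored proper
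prefix and $\gamma$ a digit such that $p\gamma$ is not stored. All integers with
prefix $p\gamma$ have the same predecessor, or all have none. Find the answer for
them by binary search, and record it in an array attached to $p$. A query finds its
longest stored prefix by binary search on the length. Either the query is itself a
key, or one array access gives the answer.
\end{proof}

\section{Analysis of the lower bounds}\label{app:lower}

In the \emph{colored predecessor problem}, we store $M$ integers of $\ell$ bits,
each colored $0$ or $1$. A query asks for the color of the predecessor of a given
integer. We use the following case of the trade-off of P\u{a}tra\c{s}cu and
Thorup~\cite[Section~1.3]{PT06}. Suppose that
$(1+\Omega(1))\log M\le\ell\le O(\log M)$, and that the data structure has $S\ge M$
words of $\Theta(\log M)$ bits. Then every deterministic query algorithm reads
\begin{equation}\label{eq:pt}
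 \Omega\Bigl(\log\Bigl(2+\frac{\log M}{\log(S/M)+\log\log M}\Bigr)\Bigr)
\end{equation}
words in the worst case.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\lambda=\lfloor1/\alpha\rfloor+1$. Take a $\lambda$-dimensional grid with
equal sides, whose vertices are numbered $0,\dots,M-1$, and with arcs of cost $1$
in both directions. Attach to each grid vertex $v$ a leaf $v'$, by an arc $v'v$ of
cost $1$ and a time-dependent arc $vv'$. Thus $n=2M$. Let $T=n^\alpha$ and
$p=\lfloor T/(2\sigma)\rfloor$. For a bit string $z=z_0\dots z_{Mp-1}$, set
\[
 D[vv'](2\sigma s)=1+(\sigma-1)z_{vp+s}\quad(0\le s<p),\qquad
 D[vv'](T)=D[vv'](0),
\]
and interpolate linearly. Let $I_z$ be the resulting instance.

We first check the assumptions. All arc slopes lie in $[-\frac12,\frac12]$. A
simple path can use a time-dependent arc only as its last arc. Hence each $D[o,d]$
is either constant or of the form $t\mapsto H+D[vv'](t+H)$ for a constant $H$, and
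its slopes lie in $[-\frac12,\frac12]$ as well. In the time-dependent, free-flow and
full-congestion metrics, every distance lies between the hop distance and $\sigma$
times the hop distance. Since the hop distance is symmetric,
Assumption~\ref{as:opp} holds with $\zeta=\sigma$. A hop ball of radius $H$, for $H$
between $1$ and the diameter, has $\Theta(H^\lambda)$ vertices. So in all three
metrics a vertex at hop distance $H\ge1$ has rank $\Theta(H^\lambda)$. This gives
Assumptions~\ref{as:ball} and~\ref{as:rank} with constant $\varphi$, $f$ and $g$.
Finally, $\Delta\in O(n^{1/\lambda})$, which is at most $T$ for large $n$.

The true answer to the query $(v,v',2\sigma s)$ is $1$ if $z_{vp+s}=0$, and $\sigma$
otherwise. An oracle of stretch less than $\sigma$ therefore reveals any bit of $z$
with one query. If $z$ changes value $\nu$ times, then $I_z$ has $K\le m+M+2\nu$.

For~(i), note that $Mp\in\Theta(n^{1+\alpha})$. Consider the strings that vanish
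outside their first $\min\{\lfloor Y\rfloor,Mp\}$ positions. There are
$2^{\Omega(Y)}$ of them, their instances have $K\in O(Y)$, and no two can share a
data structure.

For~(ii), take a colored predecessor instance with $M$ keys of
$\ell=\lfloor\log(Mp)\rfloor=(1+\alpha)\log M-O(1)$ bits. Let $z_y$ be the color of
the predecessor of $y$, or $0$ if there is none. Then $\nu\le M$, so $I_z$ has
$K\le m+2n$. The oracle for $I_z$ answers colored predecessor queries with no
additional memory access. For $S=n^{1+1/k}\polylog(n)$, the fraction
in~\eqref{eq:pt} is $\Omega(\min\{k,\log n/\log\log n\})$. Since $k\le\log n$, this
is $\Omega(\sqrt k)$, and the bound $\Omega(\log k)$ follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGKLR11}
Y. Bartal, L.-A. Gottlieb, T. Kopelowitz, M. Lewenstein, L. Roditty.
Fast, precise and dynamic distance queries.
\emph{SODA 2011}, pp.~840--853.

\bibitem{BGH99}
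J. Basch, L. J. Guibas, J. Hershberger.
Data structures for mobile data.
\emph{J. Algorithms}, \textbf{31}(1):1--28, 1999.

\bibitem{BGSV13}
G. V. Batz, R. Geisberger, P. Sanders, C. Vetter.
Minimum time-dependent travel times with contraction hierarchies.
\emph{ACM J. Exp. Algorithmics}, \textbf{18}, 2013.

\bibitem{Dreyfus69}
S. E. Dreyfus.
An appraisal of some shortest-path algorithms.
\emph{Operations Research}, \textbf{17}(3):395--412, 1969.

\bibitem{FHS14}
L. Foschini, J. Hershberger, S. Suri.
On the complexity of time-dependent shortest paths.
\emph{Algorithmica}, \textbf{68}(4):1075--1097, 2014.

\bibitem{HMP01}
T. Hagerup, P. B. Miltersen, R. Pagh.
Deterministic dictionaries.
\emph{J. Algorithms}, \textbf{41}(1):69--85, 2001.

\bibitem{HM06}
S. Har-Peled, M. Mendel.
Fast construction of nets in low-dimensional metrics and their applications.
\emph{SIAM J. Comput.}, \textbf{35}(5):1148--1184, 2006.

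\bibitem{KPPWZ17}
S. Kontogiannis, G. Papastavrou, A. Paraskevopoulos, D. Wagner, C. Zaroliagis.
Improved oracles for time-dependent road networks.
arXiv:1704.08445, 2017.

\bibitem{KWZ16}
S. Kontogiannis, D. Wagner, C. Zaroliagis.
Hierarchical time-dependent oracles.
\emph{ISAAC 2016}, LIPIcs~\textbf{64}, pp.~47:1--47:13; arXiv:1502.05222.
See also: An axiomatic approach to time-dependent shortest path oracles.
\emph{Algorithmica}, \textbf{84}, 2022.

\bibitem{KZ16}
S. Kontogiannis, C. Zaroliagis.
Distance oracles for time-dependent networks.
\emph{Algorithmica}, \textbf{74}(4):1404--1434, 2016.

\bibitem{KL04}
R. Krauthgamer, J. R. Lee.
Navigating nets: simple algorithms for proximity search.
\emph{SODA 2004}, pp.~798--807.

\bibitem{OR90}
A. Orda, R. Rom.
Shortest-path and minimum-delay algorithms in networks with time-dependent
edge-length.
\emph{J. ACM}, \textbf{37}(3):607--625, 1990.

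\bibitem{PT06}
M. P\u{a}tra\c{s}cu, M. Thorup.
Time-space trade-offs for predecessor search.
\emph{STOC 2006}, pp.~232--240. Full version: arXiv:cs/0603043.

\bibitem{SWZ19}
B. Strasser, D. Wagner, T. Zeitz.
Space-efficient, fast and exact routing in time-dependent road networks.
arXiv:1910.12726, 2019.

\bibitem{Willard83}
D. E. Willard.
Log-logarithmic worst-case range queries are possible in space $\Theta(N)$.
\emph{Inf. Process. Lett.}, \textbf{17}(2):81--84, 1983.

\bibitem{Zwick02}
U. Zwick.
All pairs shortest paths using bridging sets and rectangular matrix
multiplication.
\emph{J. ACM}, \textbf{49}(3):289--317, 2002.

\end{thebibliography}
\end{document}
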